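\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremS}{Existence theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title[Decay for the Vlasov--Maxwell--Boltzmann system]
{A short proof of the optimal decay rates for the
Vlasov--Maxwell--Boltzmann system}
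\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duan and Strain proved that, for small solutions of the two-species
hard-sphere Vlasov--Maxwell--Boltzmann system in $\R^3$, the energy decays
like $t^{-3/2}$ and the high-order energy like $t^{-5/2}$. We prove both
rates without any decay estimate for the linearized system, by averaging
the known energy inequality over $[t/2,t]$. Their $L^r$ rates follow after
one elementary resolvent bound. The proof uses no compensating function,
no Lyapunov functional with cross terms and no spectral expansion. It also
needs weaker assumptions on the data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system}
For $x,\xi\in\R^3$ we consider
\[
\pa_tf_\pm+\xi\cdot\na_xf_\pm\pm F\cdot\na_\xi f_\pm=Q(f_\pm,f_++f_-),
\qquad F=E+\xi\times B,
\]
coupled to Maxwell's equations. The hard-sphere collision operator is
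\[
Q(f,h)=\int_{\R^3\times S^2}|(\xi-\xi_*)\cdot\omega|
\big(f(\xi')h(\xi_*')-f(\xi)h(\xi_*)\big)\,d\omega\,d\xi_*,
\]
where $\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega$ and $\xi_*'=\xi+\xi_*-\xi'$.
Let $M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$, $f_\pm=M+\sqrt M u_\pm$,
$u=(u_+,u_-)$ and $U=(u,E,B)$. With $\mu=(\sqrt M,\sqrt M)$, put
\[
\Gamma_\pm(v,h)=M^{-1/2}Q\big(\sqrt Mv_\pm,\sqrt M(h_++h_-)\big),
\qquad Lv=\Gamma(v,\mu)+\Gamma(\mu,v).
\]
Let $q=\operatorname{diag}(1,-1)$, $\psi_j=\xi_jq\mu$ and
$\psi=(\psi_1,\psi_2,\psi_3)$, and let $\br{\cdot,\cdot}$ be the inner
product of $L^2_\xi$. The system becomes
\begin{equation}\label{eq}
\begin{gathered}
\pa_tu+\xi\cdot\na_xu-E\cdot\psi-Lu=g,\\
\pa_tE-\na_x\times B=-\br{u,\psi},\qquad \pa_tB+\na_x\times E=0,
\end{gathered}
\end{equation}
with the source and the constraints
\begin{gather}
g=\Gamma(u,u)+\tfrac12(E\cdot\xi)qu-qF\cdot\na_\xi u,\label{g}\\
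\na_x\cdot E=\rho:=\br{u,q\mu},\qquad \na_x\cdot B=0.\label{gauss}
\end{gather}
Let $P$ be the orthogonal projection in $L^2_\xi$ onto
$\ker L=\operatorname{span}\{\mu,q\mu,\xi_j\mu,|\xi|^2\mu\}$, and let
$w=(I-P)u$. The collision frequency $\nu$ satisfies
$\nu\simeq\br\xi=(1+|\xi|^2)^{1/2}$.

We write $|h|_2$ for the norm of $L^2_\xi$, and
\[
|h|_\nu=|\nu^{1/2}h|_2,\qquad |h|_*=|\nu^{-1/2}h|_2,\qquad
|U|_2^2=|u|_2^2+|E|^2+|B|^2 .
\]
The $L^2_x$ norms of these quantities are $\|h\|$, $\|h\|_\nu$, $\|h\|_*$
and $\|U\|$. Let $Z_r=L^2_\xi(L^r_x)$ and
$\|U\|_{Z_r}=\|u\|_{Z_r}+\|(E,B)\|_{L^r}$. In
$\pa^\al_\be=\pa^\al_{t,x}\pa_\xi^\be$ the index $\al$ includes time
derivatives; at $t=0$ these are computed from the equations. Define
\begin{align*}
\cE_{n,m}&=\sum_{|\al|+|\be|\le n}\|\nu^{m/2}\pa^\al_\be u\|^2
 +\sum_{|\al|\le n}\|\pa^\al(E,B)\|^2,
 \qquad \cI_n=\sum_{1\le|\al|\le n}\|\pa^\al U\|^2,\\
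\cW_{n,m}&=\|E\|^2+\sum_{1\le|\al|\le n}\|\nu^{m/2}\pa^\al u\|^2
 +\sum_{|\al|+|\be|\le n}\|\nu^{m/2}\pa^\al_\be w\|^2,\\
\cH_{n,m}&=\cI_n+\cW_{n,m},\qquad \cD_n=\cW_{n,1},\qquad
\eps_{n,m}=\cE_{n,m}(0)+\|U(0)\|_{Z_1}^2 .
\end{align*}
We omit the index $m$ when it is $0$. Up to equivalence, $\cE_{n,m}$ is the
energy of \cite{DS} and $\cH_{n,m}$ is the high-order energy
$\cE^{\rm h}_{n,m}$ of \cite{DS}.

We always assume that the data satisfy \eqref{gauss} and $f_\pm(0)\ge0$.
The solutions in question were constructed by Strain, following Guo's work
on the torus \cite{G03}.

\begin{theoremS}[{\cite[Theorem 1]{S}}]
Let $n\ge4$. If $\cE_n(0)$ is small enough, then \eqref{eq}--\eqref{gauss}
has a unique global solution. It satisfies $f_\pm\ge0$ and
$\cE_n(t)+\int_0^t\cD_n\le C\cE_n(0)$.
\end{theoremS}

By uniqueness the solution does not depend on $n$. After reducing the
smallness threshold we may also restart it at any time $s$, so
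\begin{equation}\label{S}
\cE_n(t)+\int_s^t\cD_n\le C\cE_n(s),\qquad 0\le s\le t .
\end{equation}
This inequality gives no rate by itself, since $\cD_n$ contains neither $B$
nor the undifferentiated $Pu$. It is also the starting point of \cite{DS}.

\subsection{The result}

\begin{theorem}\label{main}
Let $N\ge4$ and $m\ge0$ be integers. There are $\delta,c,C>0$, depending
only on $N$ and $m$, such that the following hold for all $t\ge0$.
\begin{enumerate}
\item[(a)] If $\eps_{N+2}\le\delta$, then
$\cE_{N,m}(t)\le C\eps_{N+2}(1+t)^{-3/2}+Ce^{-ct}\cE_{N,m}(0)$.
\item[(b)] If $\eps_{N+3}\le\delta$, then
$\cH_{N,m}(t)\le C\eps_{N+3}(1+t)^{-5/2}+Ce^{-ct}\cE_{N,m}(0)$.
\item[(c)] If $\eps_7\le\delta$, then for $2\le r\le\infty$,
\begin{align*}
\|u(t)\|_{Z_r}+\|B(t)\|_{L^r}
 &\le C\eps_7^{1/2}(1+t)^{-\frac32+\frac3{2r}},\\
\|w(t)\|_{Z_r}+\|\rho(t)\|_{L^r}+\|E(t)\|_{L^r}
 &\le C\eps_7^{1/2}(1+t)^{-\frac32+\frac1{2r}}.
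\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Earlier results}
The rates are due to Duan and Strain
\cite[Theorem 1.3 and Corollary 1.4]{DS}. They prove
\begin{itemize}
\item $\cE_{N,m}(t)\le C\eps_{N+2,m}(1+t)^{-3/2}$ if
$\eps_{N+2,\max(m,1)}$ is small;
\item $\cH_N(t)\le C\eps_{N+5,1}(1+t)^{-5/2}$ if $\eps_{N+5,1}$ is small;
\item the rates in (c) if $\eps_{9,1}$ and $\eps_{8,2}$ are small.
\end{itemize}
Theorem \ref{main} contains these statements, because $\eps_{n,m}$
increases with $n$ and, up to constants, with $m$. Their proof derives
moment equations up to third order and builds from them a time-frequency
Lyapunov functional with six cross terms. This gives linear decay, which is
combined through Duhamel's formula with a weighted energy inequality and a
separate high-order energy inequality. The latter requires the moment
equations a second time.

Li, Yang and Zhong \cite{LYZ} obtained the $L^2$ rates by a spectral
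analysis at low, intermediate and high frequencies, for data small in a
weighted $H^{N+5}_{x,\xi}$ space and in $Z_1$. They also prove lower bounds
and further rates for individual components, which we do not address. The
energy method of Guo and Wang \cite{GW} avoids linear decay, and has been
applied to this system with soft potentials \cite{DLYZ}. It needs
macroscopic estimates at each order of differentiation, and it works in
$\dot H^{-s}$ with $s<3/2$, just short of the $L^1$ rate. Sohinger and
Strain \cite{SS} reached the endpoint in Besov spaces for the Boltzmann
equation without fields.

\subsection{What is new}
The main contribution is the proof. Parts (a) and (b), which contain the
main theorem of \cite{DS}, use neither linear decay nor a high-order
Lyapunov functional. The rate $t^{-3/2}$ comes from averaging over
$[t/2,t]$ and a uniform bound on $\hat U$. For the faster rates we observe
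that
\[
\|\pa^\al g\|_*\ls\cD_n\qquad(1\le|\al|\le n-1).
\]
By \eqref{S}, the whole effect of the nonlinearity on $\pa^\al U$ after time
$t/2$ is therefore $O(\cE_n(t/2))=O(t^{-3/2})$. This is negligible for (b),
and it is exactly the $L^\infty$ rate in (c). A single lemma then supplies
all weights and velocity derivatives. Linear decay enters only in (c), and
we prove it by a short resolvent argument in place of Sections 2 and 3 of
\cite{DS}. As a by-product, no weighted norm has to be small, and (b) and
(c) need two derivatives fewer.

From kinetic theory we quote only the existence theorem and the classical
properties of $L$ stated in Section \ref{s:prelim} and the appendix. No
result of \cite{DS} is used.

Several ideas are borrowed. Fourier splitting is due to Schonbek
\cite{Sch}; see \cite{HIS} for a recent use in the Navier--Stokes--Maxwell
system. Trading derivatives of the field for decay goes back to \cite{SG}.
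Monotonicity of the gradient norm, and comparison with a linear flow
started at a late time, are used for the Navier--Stokes equations in
\cite{KHLZ,SZZ}. The computations in Lemma \ref{l:field} and in
\eqref{zero} follow \cite{S,DS}. The ordering of velocity derivatives in
Lemma \ref{l:weight} and the decomposition \eqref{macro} are Guo's
\cite{G02,G03}. The passage from resolvent to semigroup in
Lemma \ref{l:lin} is a simple case of the Gearhart--Pr\"uss argument in
\cite{HS,W}.

\section{Three basic estimates}\label{s:prelim}

We write $a\ls b$ for $a\le Cb$, where $C$ depends only on the number of
derivatives and on $m$. The operator $L$ is symmetric,
$|Lh|_2\ls|\nu h|_2$, and for some $\lambda>0$
\begin{equation}\label{coer}
-\br{Lh,h}\ge\lambda|(I-P)h|_\nu^2 ;
\end{equation}
see \cite{G03} or \cite[Lemma 1]{S}. Note that $P\psi_j=0$ and
$\br{\psi_i,\psi_j}=2\delta_{ij}$.

We use the bounded weights $\phi=\min(\br\xi,R)^{m/2}$ with $R\ge1$, which
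include $\phi=1$. All constants are independent of $R$. The standard
hard-sphere estimates are
\begin{align}
-\br{\pa_\be Lh,\phi^2\pa_\be h}
&\ge\tfrac12|\phi\pa_\be h|_\nu^2
 -C\sum_{|\be'|<|\be|}|\phi\pa_{\be'}h|_\nu^2-C|h|_2^2,\label{L}\\
|\phi\pa_\be\Gamma(v,h)|_*
&\ls\sum_{\be_1+\be_2\le\be}
 \big(|\pa_{\be_1}v|_2|\phi\pa_{\be_2}h|_\nu
 +|\pa_{\be_1}h|_2|\phi\pa_{\be_2}v|_\nu\big).\label{G}
\end{align}
For completeness they are proved in the appendix.

Let $\hat v(k)=\int e^{-ik\cdot x}v\,dx$. Since $(|k|^2+|k|^4)^{-1}$ is
integrable on $\R^3$, the Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{sob}
\sup_x|v|_2\le\|v\|_{Z_\infty}\ls\int|\hat v|_2\,dk
\ls\|\na_xv\|+\|\na_x^2v\| .
\end{equation}
Put
\[
h^0=w,\qquad h^\al=\pa^\al u\quad(\al\ne0).
\]
Every polynomially weighted Sobolev norm of $Ph$ in $\xi$ is $\ls|h|_2$. We
use this without comment. In particular,
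\begin{equation}\label{equiv}
\cW_{n,m}\simeq\|E\|^2+\sum_{|\al|+|\be|\le n}\|\nu^{m/2}\pa_\be h^\al\|^2,
\qquad \cE_{n,m}\simeq\|U\|^2+\cH_{n,m}.
\end{equation}
Finally, set
\[
\cD_n^\phi=\sum_{|\al|+|\be|\le n}\|\phi\pa_\be h^\al\|_\nu^2,\qquad
g_{\al\be}=\pa^\al_\be g+qF\cdot\na_\xi\pa_\be h^\al .
\]

\begin{lemma}[The source]\label{l:source}
For $n\ge4$,
\begin{gather}
\|\phi g_{\al\be}\|_*^2\ls\cE_n\cD^\phi_n
 \qquad(|\al|+|\be|\le n),\label{g1}\\
\|g\|_*^2\ls\cE_n\cD_n,\qquad
\|\pa^\al g\|_*^2\ls\cH_{n-1}\cD_n\qquad(1\le|\al|\le n-1).\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
Take $\ell=n$ for \eqref{g1}, and $\ell=n-1$, $\phi=1$ for \eqref{g2}. By
Leibniz' rule, \eqref{G} and $|\xi|\ls\nu$, the norm $|\cdot|_*$ of each
function on the left is bounded pointwise in $x$ by a sum of products
$Cab$, where
\[
a=|\pa^{\al_1}_{\be_1}u|_2\ \text{ or }\ |\pa^{\al_1}(E,B)|,\qquad
b=|\phi\pa^{\al_2}_{\be_2}u|_\nu,\qquad \al_1+\al_2=\al .
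\]
The numbers $i$ and $j$ of derivatives in $a$ and $b$ satisfy $i\le\ell$,
$j\le n$ and $i+j\le\ell+1$. Indeed, only the term
$-qF\cdot\na_\xi\pa^\al_\be u$ could have $j=n+1$. In $g_{\al\be}$ it is
cancelled if $\al\ne0$. If $\al=0$ it is reduced to
$-qF\cdot\na_\xi\pa_\be Pu$, which is bounded by a product with $i=j=0$.

If $\al_2=0$, split $u=Pu+w$ in $b$. We may then assume that $j=0$ or
$b=|\phi\pa_{\be_2}h^{\al_2}|_\nu$. If $j\le n-2$, then \eqref{sob} gives
\[
\|ab\|^2\le\|a\|^2\|b\|_{L^\infty}^2\ls\cE_\ell\cD_n^\phi ,
\]
with $\cH_\ell$ in place of $\cE_\ell$ when $\al_1\neq0$. If $j\ge n-1$,
then $i\le\ell+2-n\le\ell-2$, and \eqref{sob} gives
\[
\|ab\|^2\le\|a\|_{L^\infty}^2\|b\|^2\ls\cH_\ell\cD_n^\phi .
\]
It remains to get the factor $\cH_\ell$ in \eqref{g2} when $\al\ne0$ and
$\al_1=0$. There $i=0$ and $\al_2\ne0$, so the last display applies for
every $j$.
\end{proof}

\begin{lemma}[The fields]\label{l:field}
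If $n\ge4$ and $\cE_n\le1$, then $\cH_{n-1}\ls\cD_n$.
\end{lemma}

\begin{proof}
Only the derivatives of $E$ and $B$ need an estimate. Pairing the kinetic
equation with $\psi$ gives $2E=\br{\pa_tu+\xi\cdot\na_xu-Lw-g,\psi}$. Hence
\begin{equation}\label{ohm}
\|\pa^\al E\|\ls\|\na_{t,x}\pa^\al u\|+\|\pa^\al w\|+\|\pa^\al g\|_* .
\end{equation}
By \eqref{g2} this is $\ls\cD_n^{1/2}$ for $|\al|\le n-1$. For
$|\al|\le n-2$, Maxwell's equations and $\na_x\cdot B=0$ now give
\[
\|\na_{t,x}\pa^\al B\|^2=\|\na_x\times\pa^\al E\|^2
+\|\pa^\al(\pa_tE+\br{w,\psi})\|^2\ls\cD_n .\qedhere
\]
\end{proof}

In Fourier variables \eqref{eq} reads
$\pa_t\hat U=\cA_k\hat U+(\hat g,0,0)$, where
\[
\cA_k(v,E,B)=\big(Lv-i(\xi\cdot k)v+E\cdot\psi,\ \
ik\times B-\br{v,\psi},\ \ -ik\times E\big).
\]
Apart from $L$ this operator is skew-symmetric. Thus, for $V=(v,E,B)$,
\begin{equation}\label{diss}
\re\br{\cA_kV,V}=\br{Lv,v}\le-\lambda|(I-P)v|_\nu^2 .
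\end{equation}
Write $[\gamma]_{s,t}=\|\gamma\|_{L^1(s,t)}+\|\gamma\|_{L^2(s,t)}$.

\begin{lemma}[Linear energy estimate]\label{l:energy}
Let $V\in C([s,t];L^2)$, with kinetic component $v$, solve the linear system
\eqref{eq} with a source $G$ in place of $g$. Assume that
$\|v\|_\nu,\|G\|_*\in L^2(s,t)$. Then, for almost every $k$,
\[
|\hat V(t,k)|_2\ls|\hat V(s,k)|_2+\big[\,|\hat G(\cdot,k)|_*\big]_{s,t},
\qquad\text{and}\qquad
\|V(t)\|\ls\|V(s)\|+\big[\,\|G\|_*\big]_{s,t}.
\]
\end{lemma}

\begin{proof}
Put $y=|\hat V|_2$, $d=|(I-P)\hat v|_\nu$ and $\gamma=|\hat G|_*$. By
\eqref{diss},
\[
\tfrac12(y^2)'\le-\lambda d^2+\gamma(d+Cy)\le C(\gamma^2+\gamma y).
\]
Hence
$\sup y^2\le y(s)^2+C\|\gamma\|_{L^2}^2+C\|\gamma\|_{L^1}\sup y$, which gives
the first bound. The second follows by taking the $L^2_k$ norm and using
Minkowski's inequality.
\end{proof}

\section{The two rates}

\begin{proposition}\label{p:1}
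If $N\ge4$ and $\eps=\eps_{N+2}$ is small, then
$\cE_N(t)\ls\eps(1+t)^{-3/2}$.
\end{proposition}

\begin{proof}
Fix $T\ge0$ and put
\[
X_j=\sup_{t\le T}\,(1+t)^{\frac32-j}\cE_{N+j}(t)\quad(j=0,1,2),\qquad
A=\sup_{t\le T}\,\operatorname*{ess\,sup}_k|\hat U(t,k)|_2 .
\]
By \eqref{S} the $X_j$ are finite and $X_2\ls\eps$.

We first bound $A$. By \eqref{g} and \eqref{G},
\[
|\hat g(t,k)|_*\le\int|g|_*\,dx
\ls\|U\|\big(\|u\|_\nu+\|\na_\xi u\|_\nu\big)
\ls\cE_N^{1/2}(\cE_N+\cD_N)^{1/2}.
\]
On $[0,T]$ we have $\cE_N\le X_0(1+t)^{-3/2}$, and
$\int_0^T\cD_N\ls\cE_N(0)\le X_0$. So
$[\,|\hat g(\cdot,k)|_*]_{0,T}\ls X_0$. Since
$|\hat U(0,k)|_2\ls\|U(0)\|_{Z_1}$, Lemma \ref{l:energy} gives
\begin{equation}\label{A}
A^2\ls\eps+X_0^2 .
\end{equation}

Let $n=N+j$ with $j\in\{0,1\}$, and let $\eta>0$. Splitting frequencies at
$|k|=\eta$ gives $\|U\|^2\ls\eta^3A^2+\eta^{-2}\|\na_xU\|^2$. By
\eqref{equiv} and Lemma \ref{l:field},
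\[
\cE_n\ls\|U\|^2+\cH_n\ls\eta^3A^2+\eta^{-2}\cD_n+\cD_{n+1}
\qquad\text{on }[0,T].
\]
Average this over $[t/2,t]$ and use \eqref{S} on both sides:
\[
\cE_n(t)\ls\eta^3A^2+\frac{\cE_n(t/2)}{\eta^2t}+\frac{\cE_{n+1}(t/2)}{t}.
\]
For $t\ge1$ choose $\eta^2=\Lambda/t$, with a constant $\Lambda$. For
$t\le1$ use $\cE_n\ls\eps$. We obtain
\[
X_j\le C\big(\eps+\Lambda^{3/2}A^2+\Lambda^{-1}X_j+X_{j+1}\big),
\qquad j=0,1,
\]
where $C$ does not depend on $\Lambda$ or $T$. Take $\Lambda=2C$. Then
$X_1\ls\eps+A^2$, and hence $X_0\ls\eps+A^2\ls\eps+X_0^2$ by \eqref{A}.

Now $X_0$ is continuous in $T$, because $|\cE_N'|\ls\cE_{N+1}$, and
$X_0\le\eps$ at $T=0$. So for small $\eps$ we have $X_0\ls\eps$ for all $T$.
\end{proof}

\begin{proposition}\label{p:2}
If $N\ge4$ and $\eps_{N+3}$ is small, then
$\cI_N(t)\ls\eps_{N+3}(1+t)^{-5/2}$.
\end{proposition}

\begin{proof}
Let $n\ge4$, let $\cE_n(0)$ be small, and let $1\le|\al|\le n-1$. By
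\eqref{g2} and Lemma \ref{l:field}, we have both
$\|\pa^\al g\|_*\ls\cD_n$ and $\|\pa^\al g\|_*^2\ls\cE_n\cD_n$. So \eqref{S}
gives
\begin{equation}\label{key}
\big[\,\|\pa^\al g\|_*\big]_{s,t}\ls\cE_n(s),\qquad 0\le s\le t .
\end{equation}
Take $n=N+1$. Apply Lemma \ref{l:energy} to each $\pa^\al U$, and then
Lemma \ref{l:field}:
\[
\cI_N(t)\ls\cI_N(s)+\cE_{N+1}(s)^2\ls\cD_{N+1}(s)+\cE_{N+1}(s)^2 .
\]
Averaging over $s\in[t/2,t]$ and using \eqref{S} gives
\[
\cI_N(t)\ls t^{-1}\cE_{N+1}(t/2)+\cE_{N+1}(t/2)^2 .
\]
For $t\ge1$ the claim follows from Proposition \ref{p:1} with $N+1$ in place
of $N$. For $t\le1$ it follows from \eqref{S}.
\end{proof}

\section{Weights and velocity derivatives}

The remaining quantities are damped, and they inherit the decay of $\cI_n$.

\begin{lemma}\label{l:weight}
Let $n\ge4$ and $m\ge0$. If $\cE_{n+1}(0)$ is small, depending on $n$ and
$m$, then
\[
\cW_{n,m}(t)\ls e^{-ct}\cW_{n,m}(0)+\int_0^te^{-c(t-s)}\cI_n(s)\,ds .
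\]
\end{lemma}

\begin{proof}
Put $Y_{-1}=D_{-1}=\|w\|^2+\|E\|^2$. For $0\le j\le n$ put
\[
Y_j=\sum_{|\be|=j,\ |\al|\le n-j}\|\phi\pa_\be h^\al\|^2,\qquad
D_j=\sum_{|\be|=j,\ |\al|\le n-j}\|\phi\pa_\be h^\al\|_\nu^2 ,
\]
and let $D=\sum_{j=-1}^nD_j$. Then $Y_j\ls D_j$ and
$\cD_n+\cD_n^\phi\ls D$. We claim that
\begin{equation}\label{tri}
Y_j'+cD_j\le C\Big(\sum_{-1\le i<j}D_i+\cI_n+\cE_n^{1/2}D\Big),
\qquad -1\le j\le n .
\end{equation}
The integrations by parts below are legitimate, because $\phi$ is bounded
and Lipschitz and \eqref{S} holds at order $n+1$.

Let $j=-1$. Pair the kinetic equation with $w$ and the equation for $E$ with
$E$, and add. The terms $E\cdot\br{w,\psi}$ cancel, so \eqref{coer} gives
\begin{equation}\label{zero}
\begin{split}
\tfrac12Y_{-1}'+\lambda\|w\|_\nu^2
&\le\int\big(E\cdot\na_x\times B+\br{g-\xi\cdot\na_xPu,w}\big)\,dx\\
&\le C\big(\cI_1^{1/2}+\|g\|_*\big)\big(\|E\|+\|w\|_\nu\big).
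\end{split}
\end{equation}
By \eqref{ohm}, $\|E\|\ls\cI_1^{1/2}+\|g\|_*+\|w\|$. Young's inequality
therefore yields $Y_{-1}'+cD_{-1}\le C(\cI_1+\|g\|_*^2)$, and \eqref{g2}
gives \eqref{tri}.

Let $j\ge0$. We have
$(\pa_t+\xi\cdot\na_x-L)h^\al=\pa^\al g+r^\al$, where
\[
r^0=E\cdot\psi-(\pa_t+\xi\cdot\na_x)Pu,\qquad
r^\al=\pa^\al E\cdot\psi\quad(\al\ne0).
\]
For $|\be|=j$ and $|\al|\le n-j$, the function $h=\pa_\be h^\al$ thus solves
\[
(\pa_t+\xi\cdot\na_x+qF\cdot\na_\xi)h-\pa_\be Lh^\al
=g_{\al\be}+\pa_\be r^\al-[\pa_\be,\xi\cdot\na_x]h^\al .
\]
Pair this with $\phi^2h$ in $L^2_{x,\xi}$. The transport term vanishes, and
the other terms are estimated as follows.
\begin{itemize}
\item We have $\na_\xi\cdot F=0$ and, as $\phi$ is radial,
$|F\cdot\na_\xi\phi^2|\ls|E|\phi^2$. So the force term contributes
$O(\cE_n^{1/2}D)$. By \eqref{g1}, so does $g_{\al\be}$.
\item By \eqref{L}, the collision term is at least
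$\frac12\|\phi h\|_\nu^2-C(\sum_{-1\le i<j}D_i+\cI_n)$.
\item We have $\|\phi\pa_\be r^\al\|^2\ls D_{-1}+\cI_n$.
\item The commutator vanishes if $j=0$. Otherwise it is a sum of terms
$\pa_{\be'}\pa_{x_l}h^\al$ with $|\be'|=j-1$, and
$\|\phi\pa_{\be'}\pa_{x_l}h^\al\|^2\ls D_{j-1}+\cI_1$.
\end{itemize}
Young's inequality and summation over $\al,\be$ prove \eqref{tri}.

Multiply \eqref{tri} by $\theta^j$, where $0<\theta\le\frac12$, and sum.
Since $\sum_j\theta^j\sum_{i<j}D_i\le2\theta\sum_i\theta^iD_i$, the first
term on the right is absorbed for a small fixed $\theta$. The last term is
then absorbed because $\cE_n$ is small. Hence $Y=\sum_j\theta^jY_j$
satisfies $Y'+cY\le C\cI_n$. Integrate this inequality and let
$R\to\infty$. Monotone convergence and \eqref{equiv} give the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
Apply Lemma \ref{l:weight} with $n=N$, and note that
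\[
\int_0^te^{-c(t-s)}(1+s)^{-p}\,ds\ls(1+t)^{-p},\qquad p=\tfrac32,\ \tfrac52 .
\]
Since $\cI_N\le\cE_N$ and $\cE_{N,m}\simeq\cE_N+\cW_{N,m}$,
Proposition \ref{p:1} gives (a). Since $\cH_{N,m}=\cI_N+\cW_{N,m}$,
Proposition \ref{p:2} gives (b).
\end{proof}

\section{The \texorpdfstring{$L^r$}{Lr} rates}

On $L^2_\xi\times\C^6$, the operator $\cA_k$ with domain
$\{\nu v\in L^2_\xi\}$ is a bounded perturbation of multiplication of $v$ by
$-\nu-i\xi\cdot k$. So it generates a strongly continuous semigroup, which
is contractive by \eqref{diss}. The range of $\cA_k$ lies in the closed
subspace
\[
\cX_k=\{(v,E,B):\ ik\cdot E=\br{v,q\mu},\ \ k\cdot B=0\},
\]
so $\cX_k$ is invariant. The following bound was first obtained in
\cite[Section 3]{DS}. We give a direct proof.

\begin{lemma}\label{l:lin}
Let $k\ne0$ and $\kappa=|k|+|k|^{-1}$. Then
$|e^{t\cA_k}V|_2\le e^{1-ct/\kappa^2}|V|_2$ for $V\in\cX_k$, with $c>0$
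independent of $k$.
\end{lemma}

\begin{proof}
We first show that, for $\tau\in\R$ and $V=(v,E,B)\in\cX_k$ in the domain
of $\cA_k$,
\begin{equation}\label{res}
|V|_2\le C_0\kappa^2|\Phi|_2,\qquad\text{where }\Phi=(i\tau-\cA_k)V .
\end{equation}
Put $\sigma=|\tau|+|k|$ and $d=|(I-P)v|_2+|\Phi|_2$. With $\Phi_1$ the
kinetic component of $\Phi$, we have
\begin{equation}\label{macro}
p:=i(\tau+\xi\cdot k)Pv-E\cdot\psi
=\Phi_1+\big(L-i(\tau+\xi\cdot k)\big)(I-P)v .
\end{equation}
The components of $p/\sqrt M$ are polynomials of degree at most three, so
$|\nu p|_2\ls|p|_2$. Pairing \eqref{macro} with $p$ and moving the operators
onto $p$ gives $|p|_2\ls(1+\sigma)d$.

On the other hand, $\br{Pv,\psi_j}=0$ and
$\br{\xi_lPv,\psi_j}=\delta_{lj}\br{v,q\mu}=\delta_{lj}\,ik\cdot E$. Hence
\[
|p|_2^2=|(\tau+\xi\cdot k)Pv|_2^2+2|E|^2+2|k\cdot E|^2 .
\]
A product of nonzero polynomials is nonzero. So, by homogeneity and
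compactness in finite dimensions,
$|(\tau+\xi\cdot k)Pv|_2\ge c\sigma|Pv|_2$. It follows that
\begin{equation}\label{PE}
\sigma|Pv|_2+|E|\ls(1+\sigma)d .
\end{equation}
Since $|k\times B|=|k||B|$ and $|\br{v,\psi}|\ls d$, the two Maxwell
components of $\Phi$ give
\[
|k||B|\le|\tau||E|+Cd,\qquad |\tau||B|\le|k||E|+d,\qquad
|\tau||E|\le|k||B|+Cd .
\]
The first two add up to $|B|\le|E|+Cd/\sigma$. The third then gives
$(|\tau|-|k|)|E|\le Cd$. Use this if $|\tau|\ge|k|+1$, and \eqref{PE}
otherwise. In both cases $|E|\ls(1+|k|)d$. As $\sigma\ge|k|$, we have shown
that $|V|_2\ls\kappa d$. Finally, \eqref{diss} gives
$d\ls|\Phi|_2^{1/2}|V|_2^{1/2}+|\Phi|_2$, and \eqref{res} follows from
Young's inequality.

Now let $V(t)=e^{t\cA_k}V$. Let $\chi(t)=\sin(\pi t/T)$ on $[0,T]$ and
$\chi=0$ elsewhere. Then $(\pa_t-\cA_k)(\chi V)=\chi'V$ on $\R$. By
Plancherel's theorem in $t$ and \eqref{res},
\[
\int\chi^2|V(t)|_2^2\,dt\le C_0^2\kappa^4\int(\chi')^2|V(t)|_2^2\,dt .
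\]
Since $|V(t)|_2$ is nonincreasing,
$|V(T)|_2\le\pi C_0\kappa^2T^{-1}|V(0)|_2$. By density this holds on all of
$\cX_k$. Take $T=e\pi C_0\kappa^2$ and iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Parts (a) and (b) with $N=4$ and $m=0$ give the case $r=2$; recall that
$\rho=\na_x\cdot E$. By H\"older's inequality,
$\|h\|_{Z_r}\le\|h\|_{Z_2}^{2/r}\|h\|_{Z_\infty}^{1-2/r}$, so only
$r=\infty$ remains. By \eqref{sob}, and since
$|\hat w|_2+|\hat\rho|\ls|\hat U|_2$, it suffices to prove
\begin{equation}\label{wiener}
\int|\hat U(t,k)|_2\,dk\ls\eps_7^{1/2}(1+t)^{-3/2}.
\end{equation}
For $t\le2$ this follows from \eqref{sob} and \eqref{S}. For $t\ge2$ put
$s=t/2$, and write
\[
\hat U(t',k)=e^{(t'-s)\cA_k}\hat U(s,k)+\hat V(t',k),\qquad s\le t'\le t .
\]
Then $V$ solves \eqref{eq} with source $g$, and $V(s)=0$. Its kinetic
component has the integrability required in Lemma \ref{l:energy}, by
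\eqref{S} and \eqref{diss}, and so do its first two $x$-derivatives. That
lemma, \eqref{sob} and \eqref{key} with $n=4$ give
\[
\int|\hat V(t,k)|_2\,dk\ls\|\na_xV(t)\|+\|\na_x^2V(t)\|\ls\cE_4(s).
\]
By \eqref{gauss}, $\hat U(s,k)\in\cX_k$. So Lemma \ref{l:lin} and
Cauchy--Schwarz give
\[
\int|e^{s\cA_k}\hat U(s,k)|_2\,dk
\ls\Big(\int e^{-2cs/\kappa^2}\br k^{-8}dk\Big)^{1/2}\cE_4(s)^{1/2}
\ls s^{-3/4}\cE_4(s)^{1/2}.
\]
In the last step, the regions $|k|\le1$ and $|k|\ge1$ contribute at most
\[
\int_{\R^3}e^{-cs|k|^2/2}dk=Cs^{-3/2}\qquad\text{and}\qquad
\int_{\R^3}e^{-cs/(2|k|^2)}|k|^{-8}dk=Cs^{-5/2}
\]
to the integral. Since $\cE_4(s)\ls\eps_7s^{-3/2}$ by
Proposition \ref{p:1}, \eqref{wiener} follows.
\end{proof}

\appendix
\section{The standard collision estimates}

Estimates of this type go back to Grad and, with velocity derivatives, to
Guo \cite{G02}. We check that they hold uniformly for the truncated weights
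$\phi$.

\begin{proof}[Proof of \eqref{L}]
We use the classical hard-sphere formulas \cite[Chapter 3]{Gl},
\cite[Chapter 7]{CIP}. They state that $L=-\nu+K$, where $\nu$ is a positive
multiple of $|\cdot|*M$ and
$Kh(\xi)=\int\mathsf k(\xi,z)h(\xi+z)\,dz$. The entries of the $2\times2$
matrix $\mathsf k$ are linear combinations of
\[
|z|\,e^{-|z|^2/8-|2\xi+z|^2/8}\qquad\text{and}\qquad
|z|^{-1}e^{-|z|^2/8-((2\xi+z)\cdot z)^2/(8|z|^2)} .
\]
Thus $|\pa_\be\nu|\ls\nu$ and, for every $\be$,
\[
|\pa_\xi^\be\mathsf k|+\br\xi^{-1}|\na_z\pa_\xi^\be\mathsf k|
\ls\Omega(z):=|z|^{-2}e^{-|z|^2/9}.
\]
Since $\phi(\xi)\ls\br z^{m/2}\phi(\xi+z)$ and
$\br z^{m/2}\Omega\in L^1(\R^3)$, Young's convolution inequality gives
$\big|\phi\,(\Omega*|h|)\big|_2\ls|\phi h|_2$.

For $\be=0$ this yields
$|\br{Kh,\phi^2h}|\le C|\phi h|_2^2\le\frac12|\phi h|_\nu^2+C'|h|_2^2$,
because $\nu\ge2C$ outside a fixed ball.

For $\be\ne0$, differentiate $Kh$ under the integral. In the one term where
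all derivatives fall on $h$, integrate by parts once in $z$. This gives
$|\pa_\be Kh|\ls\nu\sum_{|\be'|<|\be|}\Omega*|\pa_{\be'}h|$. The convolution
bound also holds with $\nu^{1/2}\phi$ in place of $\phi$, so
\[
|\phi(\pa_\be Lh+\nu\pa_\be h)|_*\ls\sum_{|\be'|<|\be|}|\phi\pa_{\be'}h|_\nu .
\]
Now \eqref{L} follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{G}]
Let $b=|(\xi-\xi_*)\cdot\omega|$. Each component of $\Gamma(v,h)$ is a sum
of terms
\[
\iint b\,\sqrt M(\xi_*)\big(v(\xi')h(\xi_*')-v(\xi)h(\xi_*)\big)
\,d\omega\,d\xi_*
\]
with scalar $v$ and $h$. The substitution $\xi_*=\xi+z$ shows that $\pa_\be$
of such a term is a sum of terms $T$ of the same form, with $\sqrt M,v,h$
replaced by $\pa_{\be_0}\sqrt M$, $v_1=\pa_{\be_1}v$ and
$h_2=\pa_{\be_2}h$, where $\be_0+\be_1+\be_2=\be$. By Cauchy--Schwarz,
\[
|T(\xi)|^2\ls\nu(\xi)\iint b\,
\big(|v_1(\xi')h_2(\xi_*')|^2+|v_1(\xi)h_2(\xi_*)|^2\big)\,d\omega\,d\xi_* .
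\]
The involution $(\xi,\xi_*)\mapsto(\xi',\xi_*')$ preserves $b$ and Lebesgue
measure. Therefore
\[
|\phi T|_*^2\ls\iiint b\,\big(\phi(\xi')^2+\phi(\xi)^2\big)
|v_1(\xi)h_2(\xi_*)|^2\,d\omega\,d\xi_*\,d\xi .
\]
Both $b$ and $|\xi'|$ are at most $2\max(|\xi|,|\xi_*|)$. Hence
$b\,(\phi(\xi')^2+\phi(\xi)^2)\ls(\nu\phi^2)(\xi)+(\nu\phi^2)(\xi_*)$, which
gives \eqref{G}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti,
\emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{DLYZ} R. Duan, Y. Lei, T. Yang and H. Zhao,
The Vlasov--Maxwell--Boltzmann system near Maxwellians in the whole space
with very soft potentials, \emph{Comm. Math. Phys.} 351 (2017);
arXiv:1411.5150.

\bibitem{DS} R. Duan and R. M. Strain,
Optimal large-time behavior of the Vlasov--Maxwell--Boltzmann system in the
whole space, \emph{Comm. Pure Appl. Math.} 64 (2011); arXiv:1006.3605.

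\bibitem{Gl} R. T. Glassey,
\emph{The Cauchy Problem in Kinetic Theory}, SIAM, 1996.

\bibitem{G02} Y. Guo,
The Vlasov--Poisson--Boltzmann system near Maxwellians,
\emph{Comm. Pure Appl. Math.} 55 (2002), 1104--1135.

\bibitem{G03} Y. Guo,
The Vlasov--Maxwell--Boltzmann system near Maxwellians,
\emph{Invent. Math.} 153 (2003), 593--630.

\bibitem{GW} Y. Guo and Y. Wang,
Decay of dissipative equations and negative Sobolev spaces,
\emph{Comm. Partial Differential Equations} 37 (2012); arXiv:1111.5660.

\bibitem{HS} B. Helffer and J. Sj\"ostrand,
From resolvent bounds to semigroup bounds, arXiv:1001.4171.

\bibitem{HIS} H. Houamed, S. Ibrahim and B. Said-Houari,
Optimal time-decay of global solutions to the Navier--Stokes--Maxwell
system, arXiv:2609.15095.

\bibitem{KHLZ} H.-O. Kreiss, T. Hagstrom, J. Lorenz and P. Zingano,
Decay in time of incompressible flows,
\emph{J. Math. Fluid Mech.} 5 (2003), 231--244.

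\bibitem{LYZ} H.-L. Li, T. Yang and M. Zhong,
Spectrum structure and behaviors of the Vlasov--Maxwell--Boltzmann systems,
\emph{SIAM J. Math. Anal.} 48 (2016); arXiv:1410.3356.

\bibitem{Sch} M. E. Schonbek,
$L^2$ decay for weak solutions of the Navier--Stokes equations,
\emph{Arch. Rational Mech. Anal.} 88 (1985), 209--222.

\bibitem{SZZ} L. Sch\"utz, J. P. Zingano and P. R. Zingano,
On the supnorm form of Leray's problem for the incompressible
Navier--Stokes equations, arXiv:1807.00197.

\bibitem{SS} V. Sohinger and R. M. Strain,
The Boltzmann equation, Besov spaces, and optimal time decay rates in the
whole space, arXiv:1206.0027.

\bibitem{S} R. M. Strain,
The Vlasov--Maxwell--Boltzmann system in the whole space,
\emph{Comm. Math. Phys.} 268 (2006), 543--567; arXiv:math/0512002.

\bibitem{SG} R. M. Strain and Y. Guo,
Almost exponential decay near Maxwellian,
\emph{Comm. Partial Differential Equations} 31 (2006), 417--429.

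\bibitem{W} D. Wei,
Diffusion and mixing in fluid flow via the resolvent estimate,
\emph{Sci. China Math.} 64 (2021); arXiv:1811.11904.

\end{thebibliography}

\end{document}
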